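# Fate of the apparent horizons in an extreme mass ratio merger: annihilation before contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in vacuum mergers with a sufficiently large mass ratio $M/m$, the world tube of the large black hole's apparent horizon turns around and continues backwards in time as an unstable marginally outer trapped surface (MOTS). No symmetry is assumed: both holes may spin, and the plunge orbit and the smooth slicing are arbitrary. The turn occurs at a distance $(1+o(1))\,m\sqrt{\kappa\ln(M/m)}$ from the small hole, where $\kappa$ is an explicit function of the impact velocity. The large horizon is therefore annihilated without ever touching the small one. This reverses the order of events seen in simulations at moderate mass ratios.

## I. Introduction

When two black holes merge, a common apparent horizon forms around the individual horizons $\mathcal S_1$ and $\mathcal S_2$. Simulations show that these then touch and intersect [3,4]. Pook-Kolb, Booth and Hennigar [1,2] followed them further in a head-on collision without spin. They found numerically that the larger horizon $\mathcal S_2$ annihilates with an unstable MOTS, so that its world tube turns around in time.

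This leaves two questions.

1. Can the annihilation be derived from the Einstein equations, and does it survive spin and the loss of axisymmetry?
2. Must the horizons touch first? They do for the mass ratios up to 14 examined in [1, Sec. IV E], where the possibility of a reversal at larger ratios is raised.

The local structure of a turning point is understood once a marginally stable MOTS is given [6,7,8], but these results do not show that $\mathcal S_2$ ever reaches one. Annihilations have also been located numerically in sequences of initial data [5]. For extreme mass ratios, Hussain and Booth [9] found in linear perturbation theory that $\mathcal S_2$ recedes from the small hole, and lost it shortly before the encounter. Booth, Hennigar and Mondal [10] proposed a merger sequence built from open surfaces in Schwarzschild. We know of no earlier proof of the annihilation in a dynamical merger.

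We answer both questions for large mass ratios. The theorem applies to the exact vacuum merger spacetimes constructed by Hintz [11,12].

The mechanism is of second order in $m$. The small hole shears the light front emitted by $\mathcal S_2$ at an early time. By the Raychaudhuri equation, a front at distance $h$ from that hole acquires a total convergence of order $m^2/h$. To compensate, the MOTS must lie ahead of the original front by $\kappa m^2\ln(M/m)/h$, the logarithm coming from the Green function of the stability operator. The distance from the original front to the small hole is then

$$h+\frac{\kappa m^2\ln(M/m)}{h}.$$

This expression has a positive minimum, whereas the front keeps advancing. The MOTS must therefore disappear.

Following light rays through the field of the small hole is familiar from studies of the event horizon [13]. The fold resembles the pull-in of an electrostatically loaded membrane [14]. The use of surfaces of constant expansion follows [15] and [1, App. A].

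Section II collects the standard facts we need, and Section III states the theorem. Section IV constructs the light fronts. Section V reduces the MOTS equation to one scalar equation, which Section VI solves. Stability is treated in Section VII, and Section VIII discusses the scope of the result. The Appendix computes $\kappa$.

## II. Basic notions

Let spacetime be foliated by spacelike slices $\Sigma_t$ with unit normal $n$, lapse $N$ and spatial gradient $D$. For a closed surface in $\Sigma_t$ with outward unit normal $\nu$, let $\Theta_+$ be the expansion along $n+\nu$. The surface is a MOTS if $\Theta_+=0$ and outer trapped if $\Theta_+<0$. A hypersurface foliated by MOTSs is a marginally outer trapped tube (MOTT).

The stability operator of a MOTS is $L_\Sigma\psi=\delta_{\psi\nu}\Theta_+$. We use the following facts.

**(F1)** $L_\Sigma$ has a real, simple principal eigenvalue $\lambda_0$ with a positive eigenfunction, and all other eigenvalues have larger real part (Krein–Rutman). If $\lambda_0>0$, the MOTS is called strictly stable. In that case $L_\Sigma$ is invertible and $L_\Sigma\psi\ge0$ implies $\psi\ge0$ [16].

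**(F2)** If a vacuum MOTT has evolution vector $Nn+\phi\nu$, the Raychaudhuri equation gives $L_\Sigma(\phi-N)\ge0$. Hence $\phi\ge N$ on strictly stable leaves [16].

**(F3)** An outer trapped surface cannot touch a MOTS from the inside with the same outward normal. Two connected MOTSs that touch in this way coincide. This is the maximum principle.

**(F4)** Every spacelike spherical section of a subextremal Kerr event horizon is strictly stable [17].

## III. Merger spacetimes and main result

Let $g$ be a subextremal Kerr metric of mass $M=1$ with future event horizon $\mathcal N$. Let $t$ be any smooth time function whose level sets are spacelike and cut $\mathcal N$ in spheres $\mathcal N_t$. Let $\mathcal C$ be a timelike geodesic crossing $\mathcal N$ at $p\in\mathcal N_0$. We work in a compact region containing a neighbourhood of $\mathcal N_0$.

Let $r$ be smooth and positive off $\mathcal C$, and equal to the Fermi distance near $\mathcal C$. We write $f=\mathcal O(m^jr^{-k})$ if

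$$|\partial^\alpha f|\le C_\alpha m^jr^{-k-|\alpha|}\qquad\text{for all }\alpha$$

in fixed smooth coordinates. The ordinary symbol $O$ makes no claim about derivatives. The letters $C$ and $c$ denote large and small constants independent of $m$.

We consider metrics $g_m$ that satisfy two conditions on $r\ge R_0m$, for some fixed $R_0$.

**(H1)** $\mathrm{Ric}(g_m)=0$ and $g_m=g+\mathcal O(m/r)$.

**(H2)** In Fermi coordinates $(T,x)$ around $\mathcal C$,
$$\mathrm{Riem}(g_m)=m\mathcal W+o(m/r^3)+O(1)\qquad\text{as } m/r\to0.$$
Here $\mathcal W$ is the purely electric Weyl tensor with electric part $(\delta_{ij}-3\hat x_i\hat x_j)/|x|^3$.

Such families exist for every $\mathcal C$ and every subextremal spin of the small hole. Hintz constructs, on any compact region, exact vacuum metrics that are log-smooth in $m$ away from $\mathcal C$, and in $(T,r,m/r,\hat x)$ near it [11, Thms. 1.1, 1.2 and the paragraph following them; 12, Thms. 1.1, 1.3]. They reduce to $g$ at $m/r=0$, and their first correction in $m/r$ has no logarithm. This gives (H1). They also differ from a Kerr metric of mass $m$ by $\mathcal O(r^2)$, which gives (H2).

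Both hypotheses survive a change of time coordinate $t\to t+f_m$ with $f_m,\mathrm df_m=\mathcal O(m/r)$. The slicing may thus respond to the small hole as well.

On compact time intervals in $t<0$, (F4) and the implicit function theorem give a locally unique, strictly stable MOTS of $g_m$ that is $O(m)$-close to $\mathcal N_t$ in every $C^k$ norm. This is the apparent horizon $\mathcal S_2$ of the large hole.

Decompose the four-velocity of $\mathcal C$ at $p$ as

$$U=\gamma(n-\beta\nu)+U^\parallel ,$$

with $U^\parallel$ tangent to $\mathcal N_0$. Thus $\beta\in(-1,1)$ is the inward normal speed. Define

$$s=\sqrt{1+|U^\parallel|^2},\qquad \kappa=(1+\beta)\,\frac{16s^3-15s^2+1}{4s}>0, \tag{1}$$

$$\Lambda=\ln(1/m),\qquad d=m\sqrt\Lambda .$$

**Theorem.** *Assume (H1) and (H2). Fix a sufficiently large constant $K$ and let $m$ be small enough. Then the world tube of $\mathcal S_2$ extends to a smooth embedded MOTT. Its remaining leaves are spheres $\mathcal S(h)\subset\Sigma_{t(h)}$ with $d/K\le h\le h_0$, where $h_0>0$ is independent of $m$. As $m\to0$, the following hold.*

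**(a)** *The function $t(h)$ has exactly one critical point $h_*$. It is a nondegenerate maximum, with value $t_*=O(m\Lambda)$, and*
$$h_*=(1+o(1))\,m\sqrt{\kappa\ln(M/m)} . \tag{2}$$
*For $h\le Kd$, with $N$ the lapse at $p$,*
$$N(1+\beta)\,\bigl(t_*-t(h)\bigr)=\frac{(h-h_*)^2}{h}+o(d). \tag{3}$$

**(b)** *The $g$-distance from $\mathcal S(h)$ to $\mathcal C$ within $\Sigma_{t(h)}$ is comparable to $h$. It equals $(1+o(1))h$ for $h\le Kd$.*

**(c)** *There are $t_1>0$ and spheres $\mathcal S^-_t\subset\Sigma_t$ just inside $\mathcal N$, independent of $m$, with the following property. For $t_*<t\le t_1$, every embedded MOTS in $\Sigma_t$ that encloses $\mathcal S_t^-$ also encloses a point within distance $Cd/K$ of $\mathcal C$.*

**(d)** *The principal eigenvalue is positive for $h>h_*$, zero at $h_*$, and negative for $h<h_*$. The operator $L_\Sigma$ is invertible for $h\ne h_*$. Just below $h_*$, exactly one eigenvalue has negative real part. If the spectrum is real along the tube, this remains true for all $h<h_*$.*

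Since $h_*/m\to\infty$, part (b) places the annihilation far outside the small hole. Part (c) shows that no other MOTS takes over at a comparable distance.

## IV. Light fronts

### A. Coordinates

Choose a function $z$ on $\Sigma_0$ near $\mathcal N_0$ that vanishes on $\mathcal N_0$ and increases outward. On $\mathcal N_0$, require $1/|Dz|$ to be the principal eigenfunction, normalized to 1 at $p$. Let $\bar\lambda>0$ be its eigenvalue.

Extend $z$ by the eikonal equation of $g$, with $\nabla z$ future directed. Then $\mathcal N=\{z=0\}$, and $\Box_gz$ is the expansion of the level sets along $\nabla z$. On $\mathcal N_0$ we have $\partial_z\Box_g z=\bar\lambda$. The null second fundamental form of the level sets is $O(z)$, so the Raychaudhuri equation gives

$$\Box_gz=\bar\lambda z+O(z^2). \tag{4}$$

For $|t|\le t_0$, with $t_0$ small, complete $(t,z)$ by coordinates $y\in S^2$ in which

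$$\mathcal C=\{z=z_c(t),\ y=o\}.$$

Then $z_c(0)=0$, $z_c'\le-c$ and $z_c'(0)=-N(1+\beta)$. Put $\zeta=z-z_c(t)$ and $h_0=z_c(-t_0)/2$. Let $\rho$ be the distance from $o$ in a fixed metric on $S^2$, so that $r\asymp|\zeta|+\rho$.

Fix a small positive function $z_1(t)<h_0$ with $z_1'<0$, and define

$$\Omega=\{|t|\le t_0,\ |z|\le z_1(t),\ \zeta\le\delta r-Rm\}.$$

Here $\delta$ is small and $R$ is large. On $\Omega$ we have $r\ge cRm$.

Along the integral curves of $\nabla z$, we have $\dot z=0$, $\dot\zeta\ge c$ and $|\dot r|\le C$, where the dot denotes $\mathrm d/\mathrm dt$. For small $\delta$, all curves with nearly this direction therefore cross the lateral boundary of $\Omega$ outward. Along them, $2\delta r-\zeta$ is comparable to $r$ and decreases at a rate bounded below. Hence

$$\int_{-t_0}^t r^{-k-1}\,\mathrm dt'\le C_k\,r(t)^{-k}\qquad(k>0), \tag{5}$$

with a logarithm on the right when $k=0$.

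### B. The optical function

At $t=-t_0$, write $\mathcal S_2$ as $z=f(y)$, where $f=O(m)$ with all derivatives. Let $u$ solve the eikonal equation of $g_m$ with initial value $z-f(y)$ and with $\ell=\nabla u$ future directed.

**Lemma 1.** *For large $R$ and small $m$, the function $u$ is smooth on $\Omega$, and*
$$\mathrm du-\mathrm dz=\mathcal O(m/r),\qquad |u-z|\le Cm(1+|\ln r|).$$
*Moreover, suppose that $\ell\psi=\mathcal O(r^{-k-1})$ with $k>0$, and that the initial value of $\psi$ is bounded with all derivatives. Then $\psi=\mathcal O(r^{-k})$.*

*Proof.* Put $v=u-z$. Let $\xi$ and $\Xi$ be its first and second derivatives in $(z,y)$. The eikonal equation takes the form

$$\partial_tv+\mathcal Q_0(t,z,y,\xi)+\mathcal O(m/r)=0 .$$

Here $\mathcal Q_0$ is smooth and vanishes at $\xi=0$, and the error keeps its size when differentiated in $\xi$. Along characteristics,

$$|\dot\xi|\le C(|\xi|+mr^{-2}),$$
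$$|\dot\Xi|\le C(|\xi|+mr^{-3})+C(1+mr^{-2}+|\Xi|)\,|\Xi| .$$

Assume that $|\xi|\le c$ and $\int|\Xi|\,\mathrm dt\le1$. Then (5) applies, and Gronwall's inequality gives $|\xi|\le Cm/r$ and $|\Xi|\le Cm/r^2$. Consequently $|\xi|+\int|\Xi|\,\mathrm dt\le C/R$, which improves the assumptions for large $R$. No caustic forms and no characteristic enters through the lateral boundary, so $u$ exists on $\Omega$.

For $j\ge3$, the spatial derivatives $\partial^jv$ satisfy linear transport equations. Their coefficients are $O(1+mr^{-2})$, and by induction their sources are $O(mr^{-j-1})$. Hence $|\partial^jv|\le C_jmr^{-j}$ by (5). Time derivatives follow from the equation, and the bound on $v$ follows from (5) with $k=0$.

The same induction proves the last assertion: $\partial^j\psi$ satisfies a transport equation with coefficients of the same size and source $O(r^{-k-j-1})$. ∎

In particular $u-z=\mathcal O(m/r)$. We may use $(t,u,y)$ as coordinates without changing the meaning of $\mathcal O$.

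Let $\chi$ be the null second fundamental form of the level sets of $u$ along $\ell$, and let $\vartheta=\operatorname{tr}\chi$. Since $\mathcal N$ is totally geodesic for $g$, Lemma 1 and (H1) give

$$\chi=u\chi_1+\chi_2,\qquad \chi_1=\mathcal O(1),\qquad \chi_2=\mathcal O(m/r^2). \tag{6}$$

Define $J$ by $\ell J=|\chi_2|^2$, with $J=0$ at $t=-t_0$.

**Lemma 2.** *We have $\vartheta=\bar\lambda u-E$, where*
$$E=J+u^2\,\mathcal O(1/r)+u\,\mathcal O(m/r),\qquad J=\mathcal O(m^2/r^3). \tag{7}$$
*Also, $\vartheta<0$ wherever $u<0$.*

*Proof.* The initial value of $\vartheta$ vanishes at $u=0$. By (4), it therefore equals $u(\bar\lambda+O(|u|+m))$. In vacuum, $\ell\vartheta=-|\chi|^2$, which proves the statement about the sign. To obtain (7), insert (6), use $\ell u=0$, and apply Lemma 1 to each of the three resulting terms. ∎

### C. The expansion of a graph

For a surface $u=w(y)$ in $\Sigma_t$, set

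$$\Theta[w]=|D(u-w)|\,\Theta_+ .$$

For constant $w$ this equals $\vartheta$. Separating the terms that contain derivatives of $w$ gives

$$\Theta[w]=\vartheta(t,w,y)-\mathcal A^{AB}\nabla_A\nabla_Bw+\mathcal B^A\nabla_Aw . \tag{8}$$

Here $\nabla$ is the connection of the background metric $q$ on $\mathcal N_t$, and $\mathcal A,\mathcal B$ depend on $(t,w,y,\nabla w)$.

In the coordinates $(t,u,y)$, the components of $g_m$ equal those of $g$ evaluated at $z=u$, up to $\mathcal O(m/r)$. Therefore

$$\begin{aligned}
\mathcal A&=q^{-1}+\mathcal O(m/r)+w\,\mathcal O(1)+\nabla w\,\mathcal O(1),\\
\mathcal B&=\mathcal B_0+\mathcal O(m/r^2)+w\,\mathcal O(1)+\nabla w\,\mathcal O(1).
\end{aligned}\tag{9}$$

The field $\mathcal B_0(t,y)$ is smooth, and the error terms keep their size when differentiated in $\nabla w$. The background linearization is

$$L_t=-\Delta_q+\mathcal B_0\cdot\nabla+\bar\lambda .$$

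It is invertible by the maximum principle.

## V. Surfaces of constant expansion

We label points on the line $y=o$ by their gap $h=z_c(t)-z$. The value of $u$ at such a point is

$$\eta=\Upsilon(t,h):=u\big|_{(t,\;z=z_c(t)-h,\;y=o)} .$$

By Lemma 1,

$$\Upsilon=z_c(t)-h+O(m\Lambda),\qquad \Upsilon_t=z_c'+O(m/h),\qquad \Upsilon_h=-1+O(m/h), \tag{10}$$

and $|\partial^j\Upsilon|\le C_j(1+mh^{-j})$. Any two of $t,h,\eta$ thus determine the third.

For $h\ge d/K$ and small $|\eta|$, the level set $u=\eta$ in $\Sigma_t$ starts at $\zeta=-h$ above $o$ and has slope $O(m/h)$. It is therefore a graph over the whole sphere, on which

$$r\asymp h+\rho,\qquad \delta r-Rm-\zeta\ge c(h+\rho). \tag{11}$$

These relations persist when $t$ and $u$ are changed by at most $c(h+\rho)$, as long as $|u|$ stays small.

Call the parameters *admissible* if

$$d/K\le h\le h_0,\qquad |\eta|\le m^{3/4}.$$

For admissible parameters, set

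$$a=\min(h,m^{3/4}),\qquad \epsilon=m/a,\qquad \rho_a=a+\rho .$$

Note that $\epsilon\to0$ uniformly as $m\to0$.

### A. A linear estimate

For a weight $\varpi$, let $\|f\|_{k,\varpi}$ be the supremum over $y$ of $\varpi(y)^{-1}$ times the $C^{k,1/2}$ norm of $f$ on the ball of radius $c\rho_a(y)$ about $y$. Lengths in this norm are measured in units of $\rho_a(y)$. Define

$$\omega=a\rho_a^{-3}+\rho_a^{-3/2},\qquad \|f\|_{\mathcal Y}=\|f\|_{0,\omega},$$
$$\|w\|_{\mathcal X}=\Lambda^{-1}\sup|w|+\|\nabla w\|_{1,1/\rho_a}.$$

**Lemma 3.** *With $a$ held fixed, the operators $(a\partial_t)^jL_t^{-1}:\mathcal Y\to\mathcal X$ are bounded uniformly in $m$ and $a$.*

*Proof.* The Green function of $L_t$ satisfies

$$G=-\frac1{2\pi}\ln\operatorname{dist}+O(1),\qquad |\nabla G|\le \frac{C}{\operatorname{dist}}. \tag{12}$$

We also have $\int\omega\le C$ and $\omega\le C\rho_a^{-2}$. Let $\|f\|_{\mathcal Y}\le1$ and $w=L_t^{-1}f$. Splitting the Green integral at distance $\rho_a(y)/2$ from $y$ gives

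$$|w(y)|\le C(1+|\ln\rho_a|)\le C\Lambda,\qquad |\nabla w(y)|\le C/\rho_a .$$

Schauder estimates for $w-w(y)$ on the rescaled balls prove the case $j=0$. The other cases follow because $a\,\partial_t^iL_t$ maps $\mathcal X$ boundedly to $\mathcal Y$ for $i\ge1$. Indeed, $a\rho_a^{-2}+a\Lambda\le C\omega$. ∎

### B. Reduction to a scalar equation

**Proposition 4.** *For admissible parameters there is a unique $w=\eta+a\varphi$ with $\varphi(o)=0$ and $\|\varphi\|_{\mathcal X}\le c$ for which $\Theta[w]$ is constant. It depends smoothly on the parameters and satisfies $\|\varphi\|_{\mathcal X}\le C\epsilon^2$. Write*
$$\Theta[w]=\bar\lambda(\eta-W).$$
*Then, with derivatives taken in $(h,\eta)$,*
$$|\partial^jW|\le C_j\,d^2a^{-1-j}, \tag{13}$$
$$W=\bigl(L_t^{-1}J(t,\eta,\cdot)\bigr)(o)+o(d^2/a). \tag{14}$$
*The constants $C_j$ do not depend on $K$.*

*Proof.* Freeze $a$ at one admissible parameter value, and let $(t,\eta)$ vary by at most $ca$ around it. For $\varphi$ in the stated ball,

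$$|w-\eta|\le C\|\varphi\|_{\mathcal X}\,a\ln(\rho_a/a)\le C\|\varphi\|_{\mathcal X}\,\rho_a,\qquad |w|\le Cm^{3/4}\Lambda .$$

By (11), the graph lies in $\Omega$ and $r\ge c\rho_a$ on it. Define

$$F(\varphi)=a^{-1}\bigl(L_tw-\Theta[w]\bigr)=(\mathcal A-q^{-1})\nabla^2\varphi-(\mathcal B-\mathcal B_0)\nabla\varphi+a^{-1}E(t,w,y).$$

By (7) and (9), the terms of $F$ obey the following bounds.

| Terms | Pointwise bound | Size in $\mathcal Y$ |
|---|---|---|
| $\mathcal O(m/r)\nabla^2\varphi$ and $\mathcal O(m/r^2)\nabla\varphi$ | $Cm\rho_a^{-3}$ | $O(\epsilon)$ |
| $w\,\mathcal O(1)\nabla^2\varphi$ and $w\,\mathcal O(1)\nabla\varphi$ | $Cm^{3/4}\Lambda\rho_a^{-2}$ | $O(m^{1/8}\Lambda\,\epsilon)$ |
| $a\,\mathcal O(1)\nabla\varphi\,\nabla^2\varphi$ and $a\,\mathcal O(1)(\nabla\varphi)^2$ | $Ca\rho_a^{-3}$ | $O(1)$ |
| $J/a$ | $Cm^2a^{-1}\rho_a^{-3}$ | $O(\epsilon^2)$ |
| $(E-J)/a$ | $Cm^{3/2}\Lambda^2a^{-1}\rho_a^{-1}$ | $O(m^{1/4}\Lambda^2\epsilon^2)$ |

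The last column uses $a\le m^{3/4}$ and $\rho_a\ge a$. The first two rows vanish at $\varphi=0$, and the third vanishes there to second order.

The same bounds hold for all derivatives in $\varphi$, and after applying $a\partial_t$ or $a\partial_\eta$. Each such derivative varies $t$ and $w$ by at most $C\min(\rho_a,m^{3/4}\Lambda)$, and $\nabla w$ by at most $Ca/\rho_a$. An $\mathcal O$-term loses only a factor $r^{-1}\le C\rho_a^{-1}$ per derivative in $(t,u,y)$. This also gives the Hölder bounds.

Since $L_t1=\bar\lambda$, the function $\Theta[w]$ is constant exactly when

$$\varphi=L_t^{-1}F(\varphi)-\bigl(L_t^{-1}F(\varphi)\bigr)(o). \tag{15}$$

In that case $W=a\,(L_t^{-1}F(\varphi))(o)$.

By Lemma 3, the right side of (15) has Lipschitz constant at most $C(\epsilon+c)$ on the ball, and norm $O(\epsilon^2)$ at the origin. It is a contraction for small $c$, and its fixed point is $O(\epsilon^2)$. Differentiating (15) repeatedly shows that all derivatives of the fixed point under $a\partial_t$ and $a\partial_\eta$ are also $O(\epsilon^2)$. The same then holds for $F(\varphi)$, and the table gives

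$$F(\varphi)=a^{-1}J(t,\eta,\cdot)+o(\epsilon^2)\quad\text{in }\mathcal Y .$$

Evaluation at $o$ has norm at most $\Lambda$ on $\mathcal X$, and $a\Lambda\epsilon^2=d^2/a$. This proves (14), and (13) follows after changing variables by (10).

Comparable values of $a$ give equivalent norms, so the local solutions agree by uniqueness. Elliptic regularity makes them smooth. The argument used $K$ only to ensure that $\epsilon$ is small. ∎

### C. The limiting equation

**Proposition 5.** *Uniformly for admissible parameters with $h\le Kd$, and for each $j\ge0$,*
$$\partial^j\bigl(W-\kappa d^2/h\bigr)=o(d^{1-j}). \tag{16}$$

*Proof.* By (13) and interpolation, it suffices to treat $j=0$. Take a sequence $m\to0$ with $h/d\to\hat h$. By (10), $t\to0$.

Rescale lengths by $1/d$ about $\mathcal C\cap\Sigma_t$. Since $m/d\to0$, the metric converges away from $\mathcal C$ to the Minkowski metric, with $\mathcal C$ at rest at $x=0$. Write $x=(X,Z)$ with $X\in\mathbb R^2$, and choose the axes so that at $p$

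$$n+\nu=\mathcal E(\partial_T+\partial_Z),\qquad \mathcal E=\gamma(1+\beta).$$

By Lemma 1, $\ell$ converges to this vector. The hypersurface $u=\eta$ converges to a null plane, on which we use $(X,Z)$ as coordinates.

Its section by $\Sigma_t$ converges to the plane through $-\hat h\nu$ orthogonal to $n$ and $\nu$. This plane has orthonormal tangents $e_A=\partial_A+b_A(\partial_T+\partial_Z)$. Since $U\cdot e_A=-b_A$, we have $|b|=|U^\parallel|$.

The linear function $Z-b\cdot X$ vanishes on $U$ and on the $e_A$, and equals $\mathcal E$ on $n+\nu$. It therefore equals $\gamma$ on $\nu$. The part of the null plane to the past of the section is thus

$$\Pi=\{Z-b\cdot X<-\gamma\hat h\}.$$

In a parallel orthonormal frame along the rays,

$$\nabla_\ell\chi=-\chi^2-\mathrm{Riem}(\cdot,\ell,\cdot,\ell).$$

Put $\hat\chi=d^2\chi/m$. In the rescaled equation, the quadratic term has coefficient $m/d\to0$. The curvature term converges by (H2), and

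$$\mathcal W(\partial_A,\partial_T+\partial_Z,\partial_B,\partial_T+\partial_Z)=-\frac{3\,(2X_AX_B-|X|^2\delta_{AB})}{|x|^5}.$$

By (6), $|\hat\chi|\le C|x|^{-2}+o(1)$. Every limit of $\hat\chi$ therefore vanishes as $Z\to-\infty$, which determines it:

$$\hat\chi\to\mathcal E\,\sigma\,(2\hat X\otimes\hat X-\mathbb 1),$$

$$\sigma=3|X|^2\int_{-\infty}^Z\frac{\mathrm dZ'}{(|X|^2+Z'^2)^{5/2}}=\frac{(1+\tau)(2-\tau)}{(1-\tau)\,|x|^2},\qquad \tau=\frac Z{|x|}.$$

The tensor $d^2\chi_2/m$ has the same limit. By (5) and (6), the distant parts of the rays contribute uniformly little to $J$. Hence

$$\hat J:=\frac{d^3J}{m^2}\longrightarrow 2\mathcal E\int_{-\infty}^Z\sigma^2\,\mathrm dZ' .$$

On the section, (7) and (11) give $\hat J\le C(1+\rho/d)^{-3}$. By (12), $G(o,y)/\Lambda\to1/2\pi$ when $\rho/d$ is fixed and positive, and $|G|/\Lambda\le C(1+|\ln(\rho/d)|)$. Dominated convergence in (14) now yields

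$$\frac Wd\longrightarrow\frac{\mathcal E}{\pi}\int_\Pi\sigma^2\,\mathrm d^3x=\frac{\kappa}{\hat h}. \tag{17}$$

The last equality is computed in the Appendix. ∎

## VI. The world tubes

### A. The world tube of $\mathcal S_2$

The surface of Proposition 4 is a MOTS exactly when $\eta=W(h,\eta)$. By (13), $|W|\ll m^{3/4}$.

If $K$ is large, (13) also gives $|W_h|,|W_\eta|\le1/4$ for $h\ge Kd$. For $h\le Kd$, (16) gives $W_\eta=o(1)$. Thus for each $h$ there is exactly one solution $\eta(h)$, and it is smooth in $h$. It satisfies $|\eta'|\le1/3$ for $h\ge Kd$. For $h\le Kd$ it satisfies

$$\eta(h)=\kappa d^2/h+o(d),$$

and this relation may be differentiated as in (16).

Define $t(h)$ by $\Upsilon(t(h),h)=\eta(h)$, and let $\mathcal S(h)$ be the corresponding MOTS. By (10),

$$t'(h)=\frac{1+\eta'(h)+o(1)}{z_c'+o(1)} .$$

This is negative for $h\ge Kd$. For $h\le Kd$, (10) gives $t=O(m\Lambda)$, and the second derivatives of $\Upsilon$ are $o(1/d)$. Hence

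$$\begin{aligned}
N(1+\beta)\,t'&=\frac{\kappa d^2}{h^2}-1+o(1),\\
N(1+\beta)\,t''&=-\frac{2\kappa d^2}{h^3}+o(1/d).
\end{aligned}\tag{18}$$

There is therefore exactly one critical point. It is a nondegenerate maximum and satisfies (2). Integrating (18) gives (3).

It remains to identify this family with $\mathcal S_2$. At a fixed time with $0<z_c(t)<h_0$, the horizon $\mathcal S_2$ is a graph $u=w(y)$ with $w=O(m)$ in $C^3$. Its parameters are admissible and $\|\varphi\|_{\mathcal X}=O(m^{1/4})$. By uniqueness, it is one of the leaves $\mathcal S(h)$. This proves (a).

The first statement of (b) follows from (11). For the second, note that $|\nabla w|=O(\epsilon^2)$. In the rescaling of Proposition 5, $\mathcal S(h)$ therefore converges to a plane at distance $\hat h$ from $\mathcal C$.

### B. After the annihilation

Fix $z_2>0$ with $2z_2<\min z_1$, and $t_1>0$ with $z_c(t_1)>-z_2/2$. Take $\mathcal S_t^-=\{z=-z_2\}$. Let $t_*<t\le t_1$, and suppose that a MOTS encloses $\mathcal S_t^-$.

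Starting from $\eta=-2z_2$, move the level sets $u=\eta$ outward until $\eta=-m^{3/4}/2$ or $h=d/K$. They are outer trapped by Lemma 2, so by (F3) they remain enclosed. If $h=d/K$ is reached, (c) follows.

Otherwise, continue with the surfaces of Proposition 4, starting from $\eta=-m^{3/4}$. The first of these is already enclosed, because $|w-\eta|\le Cd^2/a\ll m^{3/4}$. It also has $\eta-W<0$. Since $t>t_*$, the function $\eta-W$ has no zero in this slice, so all these surfaces are outer trapped. By (10), we reach $h=d/K$ while $\eta$ is still admissible. Applying (F3) again proves (c).

### C. The world tube of $\mathcal S_1$

So far nothing has been assumed in the region $r<R_0m$. Suppose now that the rescalings of $g_m$ by $1/m$ converge smoothly to subextremal Kerr near its horizon, uniformly along a compact segment of $\mathcal C$. Suppose also that the slices converge there to spacelike slices cutting the future horizon in spheres. Hintz's families have these properties when, for example, $t$ agrees with Fermi time near the small hole [11,12].

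Then (F4) and the implicit function theorem give a locally unique, strictly stable MOTS $\mathcal S_1$ in $r\le Cm$ along the whole segment. The segment may extend a fixed proper time into the large hole. Parts (a) and (b) now give the following.

**Corollary.** *For sufficiently large mass ratio, $\mathcal S_2$ is annihilated without touching $\mathcal S_1$. The horizon $\mathcal S_1$ remains strictly stable for a further time of order $M$.*

## VII. Stability

At a MOTS, the linearization $\Theta'$ of (8) is $L_\Sigma$ conjugated by the positive function $|D(u-w)|$. The two operators have the same spectrum.

Put $\mu=\eta-W$ and use $(t,\eta)$ as parameters. Differentiating $\Theta[w]=\bar\lambda\mu$ gives

$$\Theta'(\partial_\eta w)=\bar\lambda\,\partial_\eta\mu,\qquad \partial_\eta w(o)=1 .$$

If $\Theta'\psi=0$, then $\psi-\psi(o)\,\partial_\eta w$ vanishes at $o$ and is mapped to a constant. It is thus a fixed point of the linearized contraction (15), and so vanishes. Hence $\Theta'$ has a kernel exactly when $\partial_\eta\mu=0$ at fixed $t$.

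The curve $(t(h),\eta(h))$ is the zero set of $\mu$, and $\mathrm d\mu\ne0$ on it. The condition just found is therefore equivalent to $t'(h)=0$. This shows that $L_\Sigma$ is invertible except at $h_*$.

The principal eigenvalue is continuous in $h$ and positive at early times. It is therefore positive for $h>h_*$. At $h_*$ it is nonnegative and zero is an eigenvalue, so it vanishes.

As $h\uparrow h_*$, we have $t'\downarrow0$, while $\eta'(h_*)=-1+o(1)<0$. The outward velocity of the leaves at $y=o$ thus tends to $-\infty$. By (F2), these leaves cannot be strictly stable. Since $\lambda_0$ has no further zero, it is negative for all $h<h_*$.

By (F1), every other eigenvalue has positive real part at $h_*$, and hence also nearby. If the spectrum is real, invertibility prevents any further change of sign. This proves (d).

Finally, $\partial_hw$ at $h_*$ is a nonzero element of the kernel. It is a multiple of the principal eigenfunction and so vanishes nowhere. The tube is therefore smoothly immersed at the turn, and near the turn the two leaves in each slice are strictly ordered. By (F3), they remain so at earlier times. The tube is embedded, which completes the proof of the theorem. ∎

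## VIII. Conclusions

For large mass ratios, the annihilation observed in [1] follows from the vacuum equations, for all subextremal spins, all plunge orbits and all smooth slicings. The gain of one negative eigenvalue at the turn follows as well. The slicing and the orbit affect the leading distance only through $\beta$ and $s$.

The order of events differs from that in the simulations. For $\beta=0$ and $s=1$ we have $\kappa=1/2$, and the leading term of (2) exceeds $2m$ only when $M/m>e^8$. This slow growth is consistent with the reversal not appearing at mass ratio 14.

The result has three limitations. It gives no numerical threshold for the mass ratio. We have verified (H1) and (H2) for Hintz's spacetimes, but not for Brill–Lindquist data evolved in $1+\log$ slicing. Finally, the returning branch is controlled only in the weak field of the small hole, so its further turns remain open, as does the fate of $\mathcal S_1$ near the singularity.

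## Appendix: The constant $\kappa$

Put $k=(b,-1)$, so that $|k|=s$ and $\Pi=\{k\cdot x>\gamma\hat h\}$. Integrating radially,

$$\int_\Pi\sigma^2\,\mathrm d^3x=\frac1{\gamma\hat h}\int_{k\cdot\hat x>0}(k\cdot\hat x)\,\Phi(\tau)\,\mathrm d\hat x,\qquad \Phi=\frac{(1+\tau)^2(2-\tau)^2}{(1-\tau)^2}.$$

With $e=1-\tau$, we have $\Phi=4e^{-2}+4e^{-1}-3-2e+e^2$. On the unit sphere,

$$(\Delta+2)\,e^j=2j^2e^{j-1}+\bigl(2-j(j+1)\bigr)e^j .$$

It follows that $\Phi=(\Delta+2)P$, where

$$P=\frac2{1-\tau}-\frac{(1-\tau)^2}4-\frac32 .$$

The function $P$ is smooth on the closed hemisphere $k\cdot\hat x\ge0$, and $(\Delta+2)(k\cdot\hat x)=0$. By Green's identity, the hemisphere integral equals $s\oint P$, taken over the boundary circle. On that circle $\tau=(|b|/s)\cos\phi$, so

$$\oint\frac{2\,\mathrm d\phi}{1-\tau}=4\pi s,\qquad \oint(1-\tau)^2\,\mathrm d\phi=3\pi-\frac\pi{s^2}.$$

Hence

$$s\oint P=\pi\,\frac{16s^3-15s^2+1}{4s}.$$

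Since $\mathcal E/\gamma=1+\beta$, this proves (17) with $\kappa$ given by (1).

## References

1. D. Pook-Kolb, I. Booth and R. A. Hennigar, *Ultimate fate of apparent horizons during a binary black hole merger II*, arXiv:2104.11344.
2. I. Booth, R. A. Hennigar and D. Pook-Kolb, arXiv:2104.11343; D. Pook-Kolb, R. A. Hennigar and I. Booth, arXiv:2104.10265.
3. P. Mösta, L. Andersson and J. Winicour, *The merger of small and large black holes*, arXiv:1501.05358.
4. S. Kastha, S. Vretinaris, D. Pook-Kolb and B. Krishnan, *Cusp formation in merging black hole horizons*, arXiv:2605.10874.
5. F. Elizondo Lopez and I. Booth, *Apparent horizon mergers in analytic initial data*, arXiv:2610.37938.
6. L. Andersson, M. Mars, J. Metzger and W. Simon, Class. Quantum Grav. **26**, 085018 (2009).
7. I. Booth, G. Cox and C. M. Okpala, *Black hole evolutions: Lessons from bifurcation theory*, arXiv:2605.30458.
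8. Y.-C. Xie and V. Prasad, *Universal structure of horizon formation in generic binary black hole mergers*, arXiv:2609.11819.
9. U. Hussain and I. Booth, *Deformation of horizons during a merger*, arXiv:1705.01510.
10. I. Booth, R. A. Hennigar and S. Mondal, *MOTS in Schwarzschild: multiple self-intersections and extreme mass ratio mergers*, arXiv:2005.05350.
11. P. Hintz, *Gluing small black holes along timelike geodesics I*, arXiv:2306.07409.
12. P. Hintz, *Gluing small black holes along timelike geodesics III*, arXiv:2408.06715.
13. R. Hamerly and Y. Chen, arXiv:1007.5387; R. Emparan and M. Martínez, arXiv:1603.00712.
14. A. E. Lindsay and M. J. Ward, Methods Appl. Anal. **15**, 297 (2008).
15. E. Schnetter, Class. Quantum Grav. **20**, 4719 (2003).
16. L. Andersson, M. Mars and W. Simon, *Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes*, arXiv:0704.2889.
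17. I. Booth and S. Fairhurst, Phys. Rev. D **75**, 084019 (2007); for independence of the section, M. Mars, arXiv:1205.1724, Prop. 4.
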